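\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Nonlocal two-phase Stefan problem]{A short proof of logarithmic continuity for the nonlocal degenerate two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee and Prasad proved that the two-phase Stefan problem driven by an operator of fractional $p$-Laplace type, with $p>2$ and a measurable kernel, has a solution with a logarithmic modulus of continuity up to the parabolic boundary. We give a short proof of their interior, lateral and initial oscillation estimates and of their existence theorem. All three estimates come from one De Giorgi type lemma, in which the nonlocal interaction damps a truncated energy. The argument does not depend on where the phase transition takes place. It removes the error term due to regularization and gives an explicit exponent that depends only on $p$.
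\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the continuity of the temperature $u$ in the nonlocal two-phase Stefan problem
\begin{equation}\label{eq.main}
\partial_t(u+\beta(u))+\mathcal{L}u\ni0\quad\text{in }\Omega_T:=\Omega\times(0,T].
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, and $\beta$ is the Heaviside graph: $\beta=0$ on $(-\infty,0)$, $\beta(0)=[0,1]$ and $\beta=1$ on $(0,\infty)$. We fix $s\in(0,1)$ and $p>2$, put $J(\xi):=|\xi|^{p-2}\xi$, and define $\mathcal{L}$ through the form
\[
\cE_t(u,\phi):=\int_{\R^n}\int_{\R^n}\frac{J(u(x,t)-u(y,t))\,(\phi(x)-\phi(y))}{|x-y|^{n+sp}}\,K(x,y,t)\,dx\,dy,
\]
where $K$ is measurable, symmetric in $x$ and $y$, and satisfies $\Lambda^{-1}\le K\le\Lambda$. Our purpose is to give a simpler proof of the four main theorems of Kim, Lee and Prasad \cite{KLP25} on this problem.

\subsection{History and Motivation}
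For the classical two-phase Stefan problem, continuity of the temperature goes back to work of the early 1980s, such as \cite{CE83,DiB82}. For diffusion of $p$-Laplace type, a logarithmic modulus was found in the interior in \cite{BKU14}. Continuous solutions of the Cauchy--Dirichlet problem were constructed in \cite{BKLU18}, and the logarithmic modulus was carried to the boundary in \cite{Lia22}. Enthalpies with several jumps are treated in \cite{GL}.

For linear nonlocal diffusion, continuity was proved in \cite{ACM22}; see \cite{Li26} for recent work on the related equations of porous medium type. Without a phase transition, H\"older continuity for the parabolic fractional $p$-Laplacian is due to \cite{APT,Lia24}.

The only proof known to us for \eqref{eq.main} with $p>2$ is that of \cite{KLP25}, which combines the schemes of \cite{BKU14,Lia22} and \cite{Lia24}. In the interior it uses intrinsic cylinders, an induction on the tails, and two alternatives. One alternative is settled by two De Giorgi lemmas. The other takes place away from the transition temperature and needs propagation of measure information, a measure shrinking lemma and a further De Giorgi lemma. The lateral and the initial boundary each have their own iteration, and the three estimates are joined by a case analysis. We show that one lemma can replace these steps.

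\subsection{Interior Oscillation Estimate}
As in \cite{KLP25}, the estimates concern a regularized equation. Let $\beta_\epsilon$ be the convolution of $\beta$ with a nonnegative mollifier supported in $(-\epsilon,\epsilon)$, and let $b_\epsilon(\xi):=\xi+\beta_\epsilon(\xi)$. More generally, we consider
\begin{equation}\label{eq.b}
\partial_tb(u)+\mathcal{L}u=0,
\end{equation}
where $b:\R\to\R$ is any continuous function with
\begin{equation}\label{cond.b}
\xi-\xi'\le b(\xi)-b(\xi')\le\xi-\xi'+1\quad\text{whenever }\xi\ge\xi'.
\end{equation}
No constant in our oscillation estimates depends on $b$. Throughout the paper,
\begin{equation}\label{exponents}
\gamma:=\frac{p-2}{5}\quad\text{and}\quad\varsigma:=\frac{\gamma}{p}\in(0,1).
\end{equation}

For a bounded open set $U$, let $X_0(U)$ be the space of functions in $W^{s,p}(\R^n)$ that vanish a.e.\ outside $U$. We write $L^{p-1}_{sp}(\R^n)$ for $L^{p-1}(\R^n;(1+|y|)^{-n-sp}dy)$.

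\begin{definition}\label{def.weak}
Let $I$ be a bounded open interval. We call $u$ a \emph{weak solution} of \eqref{eq.b} in $U\times I$ if
\[
u\in C(I;L^2(U))\cap L^p_{\loc}(I;W^{s,p}(U'))\cap L^p_{\loc}(I;L^{p-1}_{sp}(\R^n))
\]
for some open $U'\Supset U$, and
\begin{equation}\label{eq.weak}
\int_Ub(u)\phi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_t(u,\phi)\,dt=0
\end{equation}
for all $t_1<t_2$ in $I$ and all $\phi\in X_0(U)$. For a ball $B$, we call $u$ a \emph{local weak solution} in $(B\cap\Omega)\times I$ if it is a weak solution in $(B'\cap\Omega)\times I$ for every ball $B'\Subset B$. Taking $\Omega=\R^n$ defines local weak solutions in $B\times I$.
\end{definition}

The solutions considered in \cite{KLP25} have these properties with $b=b_\epsilon$. For $z_0=(x_0,t_0)$ we set
\[
Q^{(\theta)}_r(z_0):=B_r(x_0)\times(t_0-\theta r^{sp},t_0),\quad Q_r(z_0):=Q_r^{(1)}(z_0),\quad Q_r^+(x_0):=B_r(x_0)\times(0,r^{sp}),
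\]
and
\[
\Tail(u;B_R(x_0)\times I):=\sup_{t\in I}\bigg(R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\bigg)^{\frac1{p-1}}.
\]
Suprema, infima and oscillations are always essential ones.

\begin{theorem}\label{thm.int}
Let $u$ be a local weak solution of \eqref{eq.b} in $Q_{\cR}(z_0)$ with
\[
\omega_0:=\max\{\|u\|_{L^\infty(Q_{\cR}(z_0))}+\Tail(u;Q_{\cR}(z_0)),1\}<\infty.
\]
Put $\theta:=(\omega_0/4)^{2-p}$ and assume that $Q^{(\theta)}_{\rho_0}(z_0)\subset Q_{\cR}(z_0)$. Then, with $c=c(n,s,p,\Lambda)$,
\[
\osc_{Q^{(\theta)}_r(z_0)}u\le c\,\omega_0\,(1+\ln(\rho_0/r))^{-\varsigma/2}\quad\text{for }0<r\le\rho_0.
\]
\end{theorem}

\subsection{Oscillation Estimate near the Boundary}
We say that $\Omega$ satisfies the \emph{density condition up to radius $R$}, with constant $\alpha_0\in(0,1)$, if
\begin{equation}\label{density}
|B_r(x)\setminus\Omega|\ge\alpha_0|B_r|\quad\text{for all }x\in\partial\Omega\text{ and }0<r\le R.
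\end{equation}
Put $d(z_1,z_2):=|x_1-x_2|+|t_1-t_2|^{1/(sp)}$. For a continuous datum $g$, we denote by $\omega_g$ a nondecreasing function such that $|g(z_1)-g(z_2)|\le\omega_g(d(z_1,z_2))$. The next two theorems assume that
\begin{equation}\label{cond.omegag}
\omega_g(r)\le c_g(1+\ln(\cR/r))^{-\delta}\quad\text{for }0<r\le\cR.
\end{equation}

\begin{theorem}\label{thm.lat}
Assume the density condition up to radius $\cR$. Let $x_0\in\partial\Omega$ and $I:=(t_0-\cR^{sp},t_0)$. Let $u$ be a local weak solution of \eqref{eq.b} in $(B_{\cR}(x_0)\cap\Omega)\times I$ with $u=g$ in $(B_{\cR}(x_0)\setminus\Omega)\times I$, where $g\in C(\overline{Q_{\cR}(z_0)})$ satisfies \eqref{cond.omegag} with $\delta\in(\varsigma,1)$. If $\|u\|_{L^\infty(Q_{\cR}(z_0))}+\Tail(u;Q_{\cR}(z_0))\le1$, then, with $c=c(n,s,p,\Lambda,\alpha_0,\delta,c_g)$,
\[
\osc_{Q_r(z_0)}u\le c\,(1+\ln(\cR/r))^{-\varsigma/2}\quad\text{for }0<r\le\cR.
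\]
\end{theorem}

\begin{theorem}\label{thm.ini}
Let $x_0\in\overline\Omega$, $I:=(0,\cR^{sp})$, and let $g\in C(\overline{Q^+_{\cR}(x_0)})$ satisfy \eqref{cond.omegag} with $\delta\in(0,1)$. Let $u$ be a local weak solution of \eqref{eq.b} in $(B_{\cR}(x_0)\cap\Omega)\times I$ such that $u=g$ in $(B_{\cR}(x_0)\setminus\Omega)\times I$ and $u(\cdot,t)\to g(\cdot,0)$ in $L^2(B_{\cR}(x_0)\cap\Omega)$ as $t\downarrow0$. If $\|u\|_{L^\infty(Q^+_{\cR}(x_0))}+\Tail(u;Q^+_{\cR}(x_0))\le1$, then, with $c=c(n,s,p,\Lambda,\delta,c_g)$,
\[
\osc_{Q^+_r(x_0)}u\le c\,(1+\ln(\cR/r))^{-\delta}\quad\text{for }0<r\le\cR.
\]
\end{theorem}

\begin{remark}
For $b=b_\epsilon$ these are the three oscillation estimates of \cite{KLP25}. There the first two carry an additional term $4\epsilon$, and the exponent $\varsigma$ is not explicit. The density condition is imposed there up to radius $1$, and the lateral estimate is proved for $\cR\le1$; see \cite[Section 4]{KLP25}. If $\cR>1$, that condition implies ours with $\alpha_0\cR^{-n}$ in place of $\alpha_0$.
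\end{remark}

\subsection{Existence of a continuous solution}
Let $\Omega'\Supset\Omega$ be bounded and open, and assume that
\begin{equation}\label{cond.g}
g\in C(\overline{\Omega'}\times[0,T])\cap L^p(0,T;W^{s,p}(\Omega'))\cap L^\infty(\R^n\times(0,T)),\qquad\partial_tg\in L^2(\Omega_T).
\end{equation}

\begin{definition}
A \emph{continuous weak solution} of \eqref{eq.main} with datum $g$ is a function $u$ with the following properties. It is continuous on $\overline\Omega\times[0,T]$, it equals $g$ outside $\Omega_T$, and $u-g\in L^p(0,T;X_0(\Omega))$. Moreover, there is $e\in L^\infty(\Omega_T)$ such that $e(\cdot,t)\in u(\cdot,t)+\beta(u(\cdot,t))$ a.e.\ in $\Omega$ for every $t$, and
\begin{equation}\label{eq.stefan}
\int_\Omega e\phi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_\Omega e\,\partial_t\phi\,dx\,dt+\int_{t_1}^{t_2}\cE_t(u,\phi(\cdot,t))\,dt=0
\end{equation}
for all $0\le t_1<t_2\le T$ and $\phi\in L^p(t_1,t_2;X_0(\Omega))\cap W^{1,2}(t_1,t_2;L^2(\Omega))$.
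\end{definition}

\begin{theorem}\label{thm.exist}
Assume \eqref{cond.g} and the density condition up to radius $1$. Then \eqref{eq.main} has a continuous weak solution $u$ with datum $g$. If in addition $\omega_g(r)\le c_g(1+\ln(1/r))^{-\delta}$ for $0<r\le1$ and some $\delta\in(\varsigma,1)$, then
\begin{equation}\label{ineq.exist}
|u(z_1)-u(z_2)|\le c\,\big(1+|\ln d(z_1,z_2)|\big)^{-\varsigma/2}\quad\text{for all }z_1\neq z_2\text{ in }\overline\Omega\times[0,T],
\end{equation}
where $c=c(n,s,p,\Lambda,\alpha_0,\|g\|_{L^\infty},T,\Omega,\Omega',c_g,\delta)$.
\end{theorem}

\subsection{Technical Tools}
To lower the supremum of $u$, we subtract from it a stationary Lipschitz bump of small height $h$ and use the result as a barrier. Let $w$ be the excess of $u$ over this barrier and $E(t)$ the corresponding energy. The latent heat enters only through the bound $E\le2\int w\,dx$. The interaction with the points where $u$ lies below the barrier is also linear in $w$. It therefore acts as a damping, and we obtain
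\[
E'(t)+a_*(t)E(t)\le c\,h^p\,|\{w(\cdot,t)>0\}|.
\]
The rate $a_*$ has two lower bounds. The first comes from the set where $u$ is well below its supremum, and only its time integral matters. The second comes from nearby points and is large when the level sets are small. The first starts De Giorgi's iteration and the second makes it superlinear. Since $p>2$, the right-hand side stays negligible compared with $h^2$ for a long time, during which the damping can act.

A logarithmic modulus tolerates the loss of any power of $h$. We thus keep $h$ fixed and shrink the radius by the factor $h^{1/s}$ at each step. This makes the tail negligible and lets us iterate on standard cylinders, whether or not they meet the boundary.

Several ingredients are borrowed. Truncation along a barrier and the favourable interaction term come from Caffarelli, Chan and Vasseur \cite{CCV11}. That term was used to shrink level sets in \cite{Coz17,Lia24} and, at the lateral boundary, in \cite{KLP25}. Long-range interactions drive a time-dependent barrier in the work of Silvestre \cite{Sil12}. The closest method is that of Prasad \cite{Pra26}, who does this in variational form for $b(\xi)=\xi$ and also uses that small barriers persist when $p>2$. Our barrier does not move, which is what allows a general $b$. The second lower bound for $a_*$ is the inequality behind the proof of the fractional Sobolev embedding in \cite{SV14} and \cite[Section 6]{DPV12}. The chain rule is proved as in \cite{AL83}, and the approximation scheme is that of \cite{BKLU18,KLP25}. No result of \cite{KLP25} is used.

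\subsection{Organization of the paper}
Section \ref{sec:2} contains a chain rule and the solution of the regularized problem. In Section \ref{sec:3} we prove the main lemma and Theorems \ref{thm.int} and \ref{thm.lat}. Theorems \ref{thm.ini} and \ref{thm.exist} follow in Sections \ref{sec:4} and \ref{sec:5}.

\section{Preliminaries}\label{sec:2}
The letter $c\ge1$ denotes a constant that may change from line to line. Unless stated otherwise, it depends only on $n,s,p,\Lambda$. We write $f_\pm:=\max\{\pm f,0\}$, $B_r:=B_r(0)$ and $Df:=f(x,t)-f(y,t)$.

If $u$ solves \eqref{eq.b}, $M\ge1$, $m\in\R$ and $\rho,\theta>0$, then
\begin{equation}\label{scaling}
\pm M^{-1}\big(u(x_0+\rho x,\,t_1+\theta\rho^{sp}t)-m\big)
\end{equation}
solves an equation of the same form. The new nonlinearity $\xi\mapsto\pm M^{-1}b(m\pm M\xi)$ again satisfies \eqref{cond.b}, and the transformed kernel is multiplied by $\theta M^{p-2}$. In particular, $\Lambda$ is unchanged if $\theta=M^{2-p}$.

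Define
\[
H(e,l):=\int_l^\infty(e-b(\xi))_+\,d\xi.
\]
This function is convex in $e$ and nonincreasing in $l$, with $\partial_eH=(b^{-1}(e)-l)_+$ and $\partial_lH=-(e-b(l))_+$. By \eqref{cond.b},
\begin{equation}\label{bounds.H}
\tfrac12(\xi-l)_+^2\le H(b(\xi),l)\le\tfrac12(\xi-l)_+^2+(\xi-l)_+.
\end{equation}

\begin{lemma}\label{lem.chain}
Let $u$ be a weak solution of \eqref{eq.b} in $U\times I$ and let $\ell\in W^{1,2}(I;L^2(U))$. Assume that $w:=(u-\ell)_+\chi_U$ belongs to $L^p_{\loc}(I;X_0(U))$. Then $E(t):=\int_UH(b(u),\ell)\,dx$ is continuous and, in the sense of distributions on $I$,
\[
E'(t)+\cE_t(u,w(\cdot,t))\le-\int_U(b(u)-b(\ell))_+\,\partial_t\ell\,dx.
\]
\end{lemma}

\begin{proof}
Both $e:=b(u)$ and $b(\ell)$ are continuous in time with values in $L^2(U)$, so $E$ is continuous. For a.e.\ $t$ and small $\sigma>0$, convexity of $H$ in $e$ and \eqref{eq.weak} with $\phi=w(t)$ give
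\begin{align*}
E(t)-E(t-\sigma)&\le\int_U(e(t)-e(t-\sigma))\,w(t)\,dx+\int_UH(e(t-\sigma),\ell(t'))\,dx\Big|_{t'=t-\sigma}^{t'=t}\\
&=-\int_{t-\sigma}^t\bigg[\cE_{t'}(u,w(t))+\int_U\big(e(t-\sigma)-b(\ell(t'))\big)_+\partial_t\ell(t')\,dx\bigg]dt'.
\end{align*}
Divide by $\sigma$, integrate over $(t_1,t_2)\Subset I$ and let $\sigma\to0$. The map $t\mapsto\cE_t(u,\cdot)$ lies in $L^{p'}_{\loc}(I;X_0(U)^*)$, so its time averages converge in that space. We obtain the asserted inequality, integrated over $(t_1,t_2)$.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm.exist}. The space $X:=X_0(\Omega)$ is separable and reflexive, and it embeds densely and compactly into $L^2(\Omega)$; see \cite[Theorem 7.1]{DPV12}. Put
\[
\cV:=L^p(0,T;X),\qquad\mathcal{W}:=\{w\in\cV:w'\in\cV^*,\ w(0)=0\}\subset C([0,T];L^2(\Omega)).
\]
By the Aubin--Lions lemma, $\mathcal{W}$ embeds compactly into $L^2(\Omega_T)$. We use the following classical theorem, which holds for any evolution triple; see \cite[Chapter 3, Section 1]{Lio69} or \cite[Chapter 2]{CLM07}.

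\begin{theorem}\label{thm.lions}
Let $\cA:\cV\to\cV^*$ be bounded and demicontinuous, with $\langle\cA w,w\rangle/\|w\|_{\cV}\to\infty$ as $\|w\|_{\cV}\to\infty$. Assume that $w_m\rightharpoonup w$ in $\mathcal{W}$ and $\limsup\langle\cA w_m,w_m-w\rangle\le0$ imply $\cA w_m\rightharpoonup\cA w$ and $\langle\cA w_m,w_m\rangle\to\langle\cA w,w\rangle$. Then for each $f\in\cV^*$ there is $w\in\mathcal{W}$ with $w'+\cA w=f$.
\end{theorem}

Let $d\nu:=K|x-y|^{-n-sp}\,dx\,dy\,dt$ on the set where $0<t<T$ and at least one of $x,y$ lies in $\Omega$. Write $\|\cdot\|$ for the norm of $L^p(\nu)$. Since $\Omega$ is bounded, $\|D\phi\|$ is an equivalent norm on $\cV$. Moreover, $\|Dg\|<\infty$ by \eqref{cond.g}.

\begin{lemma}\label{lem.reg}
Assume \eqref{cond.g} and let $M:=\|g\|_{L^\infty}$. For $b=b_\epsilon$ there is a weak solution $u_\epsilon\in C([0,T];L^2(\Omega))$ of \eqref{eq.b} in $\Omega\times(0,T)$ with $u_\epsilon-g\in\cV$ and $u_\epsilon(\cdot,0)=g(\cdot,0)$. It satisfies \eqref{eq.stefan} with $e=b_\epsilon(u_\epsilon)$. Moreover, $|u_\epsilon|\le M$, and $\|Du_\epsilon\|$ is bounded independently of $\epsilon$.
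\end{lemma}

\begin{proof}
For $w\in\cV$ put $u_w:=b^{-1}(b(g)+w)$ and $\langle\cA w,\phi\rangle:=\int J(Du_w)D\phi\,d\nu$. The differences $Du_w$ and $Db(u_w)=Db(g)+Dw$ have the same sign, and $|Du_w|\le|Db(u_w)|\le\operatorname{Lip}(b)|Du_w|$. Hence $\cA$ is bounded. It is coercive because
\begin{equation}\label{Aww}
\langle\cA w,w\rangle=\int J(Du_w)\,Db(u_w)\,d\nu-\int J(Du_w)\,Db(g)\,d\nu\ge\|Du_w\|^p-\|Du_w\|^{p-1}\|Db(g)\|.
\end{equation}
Let $w_m\to w$ weakly in $\cV$ and strongly in $L^2(\Omega_T)$. Then $J(Du_{w_m})$ is bounded in $L^{p'}(\nu)$, and every subsequence has a further subsequence that converges a.e.\ to $J(Du_w)$. Thus $J(Du_{w_m})\rightharpoonup J(Du_w)$ and $\cA w_m\rightharpoonup\cA w$. Fatou's lemma, applied to the first integral in \eqref{Aww}, gives $\liminf\langle\cA w_m,w_m\rangle\ge\langle\cA w,w\rangle$. This verifies the remaining hypotheses of Theorem \ref{thm.lions}.

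Take $f=-b'(g)\partial_tg\in L^2(\Omega_T)\subset\cV^*$, let $w$ be the resulting solution, and put $u=u_\epsilon:=u_w$. Then $u$ has the stated regularity and data, and $\partial_tb(u)=-\cA w$ in $\cV^*$. Integration by parts in time gives \eqref{eq.stefan}, and in particular \eqref{eq.weak}.

Now apply Lemma \ref{lem.chain} to $\pm u$ with $\ell=M$. Since $\cE_t(\pm u,(\pm u-M)_+)\ge0$ and $E(0)=0$, we get $|u|\le M$. Finally, apply it to $\pm u$ with $\ell=\pm g$, where again $E(0)=0$, and add the two inequalities. This gives
\[
\|Du\|^p-\|Du\|^{p-1}\|Dg\|\le\int J(Du)\,D(u-g)\,d\nu\le2(2M+1)\|\partial_tg\|_{L^1(\Omega_T)}.\qedhere
\]
\end{proof}

\section{Interior and Lateral Boundary Estimates}\label{sec:3}
In this section $\Omega\subset\R^n$ is any open set. Fix $h\in(0,1)$ and $\tau>0$. Let $v$ be a weak solution of \eqref{eq.b} in $(B_6\cap\Omega)\times(0,\tau)$ such that, for a.e.\ $t\in(0,\tau)$,
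\begin{equation}\label{ass.v}
v\le0\ \text{ in }B_6,\qquad v\le-h\ \text{ in }B_2\setminus\Omega,\qquad\int_{\R^n\setminus B_6}\frac{v_+(y,t)^{p-1}}{|y|^{n+sp}}\,dy\le h^{p-1}.
\end{equation}
Let $\eta(x):=\min\{1,(2-|x|)_+\}$. For $k\ge0$ put
\[
v_k:=v+h\eta-k,\qquad A_k(t):=\{x\in B_6:v_k(x,t)>0\},\qquad w_k:=v_k\chi_{A_k},
\]
and $E_k(t):=\int_{B_2\cap\Omega}H(b(v),k-h\eta)\,dx$. By \eqref{ass.v}, we have $0\le w_k\le h$ and, up to null sets, $A_k(t)\subset B_2\cap\Omega$. Hence $w_k\in L^p_{\loc}(0,\tau;X_0(B_2\cap\Omega))$. The energy $E_k$ is nonincreasing in $k$, and \eqref{bounds.H} gives
\begin{equation}\label{bounds.E}
\frac12\int_{B_2}w_k^2\,dx\le E_k\le2\int_{B_2}w_k\,dx.
\end{equation}

\begin{lemma}\label{lem.energy}
For every $k\ge0$, in the sense of distributions on $(0,\tau)$,
\[
E_k'(t)+\frac1c\int_{B_2}w_k(x,t)\int_{B_6}\frac{(v_k)_-^{p-1}(y,t)}{|x-y|^{n+sp}}\,dy\,dx\le c\,h^p|A_k(t)|.
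\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.chain} with $\ell=k-h\eta$, it suffices to bound $\cE_t(v,w_k)$ from below. We omit $t$. On $B_6\times B_6$ the integrand is symmetric, so we may assume that $Dv_k\ge0$. Then $0\le Dw_k\le Dv_k$ and $Dv=Dv_k-hD\eta$. If $Dv_k\ge2h|D\eta|$, then $J(Dv)\ge(Dv_k/2)^{p-1}$. Otherwise
\[
J(Dv)\ge-|hD\eta|^{p-1}\ge(Dv_k/2)^{p-1}-2|hD\eta|^{p-1}\quad\text{and}\quad Dw_k\le2h|D\eta|.
\]
Also, $Dw_k=0$ unless $x\in A_k$, and $(Dv_k)^{p-1}Dw_k\ge(v_k)_-^{p-1}(y)\,w_k(x)$. In both cases we conclude that
\[
J(Dv)\,Dw_k\ge2^{1-p}\,w_k(x)\,(v_k)_-^{p-1}(y)-4h^p|D\eta|^p\chi_{A_k}(x).
\]
Since $\int_{\R^n}|D\eta|^p|x-y|^{-n-sp}\,dy\le c$, the last term contributes at least $-ch^p|A_k|$.

It remains to consider $x\in A_k$ and $y\notin B_6$. There $v(x)>-h$, so $J(Dv)\,w_k(x)\ge-h\,(h+v_+(y))^{p-1}$. As $|x-y|\ge\frac23|y|$, the tail bound in \eqref{ass.v} shows that these pairs also contribute at least $-ch^p|A_k|$.
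\end{proof}

The next lemma is the heart of the paper. To state it, put
\[
a(t):=\frac1{|B_6|}\int_{B_6}\min\{1,(v(y,t)+h)_-\}^{p-1}\,dy\in[0,1].
\]

\begin{lemma}\label{lem.dg}
There is $h_0=h_0(n,s,p,\Lambda)\in(0,1)$ with $h_0^\gamma\le\frac12$ such that the following holds whenever $h\le h_0$, $\tau\le h^{-2\gamma}$ and \eqref{ass.v} is satisfied.
\begin{enumerate}
\item[(a)] If $(v(\cdot,t)+h)_+\to0$ in $L^2(B_2\cap\Omega)$ as $t\downarrow0$, then $v\le-h+h^{1+\gamma}$ in $B_1\times(0,\tau)$.
\item[(b)] If $\int_0^\tau a\,dt\ge h^{-\gamma}$, then $v\le-h+h^{1+\gamma}$ in $B_1\times(\tau-1,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$ let $k_j:=(1-2^{-j})h^{1+\gamma}$ and $\delta_j:=(k_{j+1}-k_j)/2=2^{-j-2}h^{1+\gamma}$. In case (a) let $\tau_j:=0$. In case (b) choose $0=\tau_0<\tau_1<\dots$ such that
\[
\int_{\tau_j}^{\tau_{j+1}}a\,dt=2^{-j-2}h^{-\gamma}.
\]
Since $a\le1$, we then have $\tau-\tau_j\ge\int_{\tau_j}^\tau a\,dt\ge h^{-\gamma}/2\ge1$. By \eqref{bounds.E}, and since $\eta=1$ on $B_1$, it suffices in both cases to show that
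\[
Y_j:=\sup_{\tau_j<t<\tau}E_{k_j}(t)\longrightarrow0.
\]
Fix $j$. We may assume that $Y_j>0$. Write $k:=k_{j+1}$ and $E:=E_k$, and let $t\in(\tau_j,\tau)$.

\emph{Step 1: the damping.} By \eqref{bounds.E}, the set $S:=\{x\in B_6:v_{k_j}(x,t)>\delta_j\}\subset B_2$ satisfies
\[
|S|\le2\delta_j^{-2}Y_j,\qquad A_k(t)\subset S,\qquad v_k\le-\delta_j\ \text{ in }B_6\setminus S.
\]
If $|S|=0$, then $E(t)=0$. Otherwise, let $x\in B_2$ and choose $\varrho$ with $|B_\varrho|=2|S|$. Then $\varrho\le4$, so $B_\varrho(x)\subset B_6$, and $|B_\varrho(x)\setminus S|\ge|S|$. Therefore
\[
\int_{B_6}\frac{(v_k)_-^{p-1}(y,t)}{|x-y|^{n+sp}}\,dy\ge\frac{\delta_j^{p-1}|S|}{\varrho^{n+sp}}\ge\frac{d_j}{c},\qquad\text{where }d_j:=\delta_j^{p-1}\big(\delta_j^{-2}Y_j\big)^{-sp/n}.
\]
The same integral is at least $a(t)/c$, because $v_k\le v+h$ and $|x-y|\le8$. Lemma \ref{lem.energy} and the upper bound in \eqref{bounds.E} now give
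\begin{equation}\label{ode}
E'+\frac1c\max\{a,d_j\}\,E\le c\,h^p\delta_j^{-2}Y_j\quad\text{on }(\tau_j,\tau).
\end{equation}

\emph{Step 2: the recursion.} We have $E\le Y_j$ on $(\tau_j,\tau)$. By Gronwall's inequality, for $t>\tau_{j+1}$,
\[
E(t)\le Y_j\exp\bigg(-\frac1c\int_{\tau_j}^{\tau_{j+1}}\max\{a,d_j\}\,dt'\bigg)+c\,h^p\delta_j^{-2}Y_j\min\{\tau,d_j^{-1}\}.
\]
In case (a) the first term can be omitted, since $E(t)\to0$ as $t\downarrow0$. In case (b) we use $\max\{a,d_j\}\ge a\max\{1,d_j\}$ and $\exp(-\xi)\le1/\xi$ to bound it by $c\,2^jh^\gamma Y_j/\max\{1,d_j\}$. For the second term, note that
\[
\min\{\tau,d_j^{-1}\}\le\frac{h^{-2\gamma}}{\max\{1,d_j\}}\quad\text{and}\quad h^{p-2\gamma}\delta_j^{-2}=4^{j+2}h^{p-2-4\gamma}=4^{j+2}h^\gamma
\]
by \eqref{exponents}. Consequently, for every $\vartheta\in[0,1]$,
\[
Y_{j+1}\le\frac{c\,4^jh^\gamma\,Y_j}{\max\{1,d_j\}}\le c\,4^jh^\gamma d_j^{-\vartheta}\,Y_j.
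\]
Put $q:=p-1+2sp/n$, $\vartheta:=\gamma/(2q(1+\gamma))$ and $\kappa:=\vartheta sp/n$. Then $d_j^{-\vartheta}=\delta_j^{-q\vartheta}Y_j^\kappa\le2^{j+2}h^{-\gamma/2}Y_j^\kappa$, and so
\[
Y_{j+1}\le c\,8^jh^{\gamma/2}\,Y_j^{1+\kappa}.
\]
Choose $h_0$ so small that $Y_0\le2h|B_2|\le1$ and $c\,h^{\gamma/2}\le8^{-1/\kappa}$. Induction gives $Y_j\le8^{-j/\kappa}$ for all $j$.
\end{proof}

\subsection{Oscillation estimate of solutions}
The following estimate holds at every point of $\overline\Omega$ and at every positive time, however close the point is to the parabolic boundary.

\begin{proposition}\label{prop.osc}
Let $x_0\in\overline\Omega$, $t_0>0$, $0<R\le\cR$, and assume the density condition up to radius $R$. Put $\mathcal{Q}:=B_{\cR}(x_0)\times(0,t_0)$ and $P_r:=Q_r(z_0)\cap\{t>0\}$. Let $u$ be a local weak solution of \eqref{eq.b} in $(B_{\cR}(x_0)\cap\Omega)\times(0,t_0)$ with
\[
\|u\|_{L^\infty(\mathcal{Q})}+\Tail(u;\mathcal{Q})\le1.
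\]
Let $g\in C(\overline{P_R})$ and assume that $u=g$ in $P_R\cap\{x\notin\Omega\}$. If $R^{sp}>t_0$, assume also that $u(\cdot,t)\to g(\cdot,0)$ in $L^2(B_R(x_0)\cap\Omega)$ as $t\downarrow0$. Then, with $c=c(n,s,p,\Lambda,\alpha_0)$,
\[
\osc_{P_r}u\le\osc_{P_R}g+c\,(1+\ln(R/r))^{-\varsigma/2}\quad\text{for }0<r\le R.
\]
\end{proposition}

\begin{proof}
Let $0<h\le h_1$, where $h_1=h_1(n,s,p,\Lambda,\alpha_0)\le h_0$ is small enough for the inequalities below. Put $\omega:=h^\varsigma$. We may assume that $h\le\omega/2$ and $h<1/6$.

\emph{Step 1: one reduction.} We claim that, with $\rho:=h^{1/s}R$,
\begin{equation}\label{onestep}
\osc_{P_\rho}u\le\max\Big\{\osc_{P_R}u-\frac h2,\ \osc_{P_R}g+2\omega\Big\}.
\end{equation}
Let $\mu^+$ and $\mu^-$ be the supremum and infimum of $u$ over $P_R$. We may assume that
\begin{equation}\label{large}
\mu^+-\mu^->\osc_{P_R}g+2\omega.
\end{equation}
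Put $t_*:=(t_0-h^{-2\gamma}\rho^{sp})_+$ and $\mathcal{C}:=B_{6\rho}(x_0)\times(t_*,t_0)$. Since $6\rho<R$ and $h^{-2\gamma}\rho^{sp}=h^{p-2\gamma}R^{sp}<R^{sp}$, we have $\mathcal{C}\subset P_R$, and $t_*=0$ is possible only if $R^{sp}>t_0$.

We first choose the sign of $u$, using \eqref{scaling}. Suppose that $t_*>0$ and $B_{2\rho}(x_0)\subset\Omega$. By \eqref{large}, the sets $\{u\le\mu^+-\omega\}$ and $\{u\ge\mu^-+\omega\}$ cover $\mathcal{C}$, so we may assume that the first one fills at least half of $\mathcal{C}$. In all other cases we use that, by \eqref{large}, either $g\le\mu^+-\omega$ or $g\ge\mu^-+\omega$ on $\overline{P_R}$, and we may assume the former. If $B_{2\rho}(x_0)\not\subset\Omega$, this ball contains a point of $\partial\Omega$, and \eqref{density} applies there with radius $\rho$. Hence, whenever $t_*>0$,
\begin{equation}\label{measure}
|\{u\le\mu^+-\omega\}\cap\mathcal{C}|\ge6^{-n}\alpha_0|\mathcal{C}|.
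\end{equation}

Now set
\[
v(x,t):=u(x_0+\rho x,\,t_*+\rho^{sp}t)-\mu^+,\qquad\tau:=(t_0-t_*)/\rho^{sp}\le h^{-2\gamma}.
\]
The first two conditions in \eqref{ass.v} hold for the rescaled domain. So does the third, because $|\mu^+|\le1$ and
\[
\int_{\R^n\setminus B_6}\frac{v_+^{p-1}}{|y|^{n+sp}}\,dy=\rho^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{(u-\mu^+)_+^{p-1}}{|y-x_0|^{n+sp}}\,dy\le c\Big(\frac\rho R\Big)^{sp}=c\,h^p\le h^{p-1}.
\]
If $t_*=0$, then Lemma \ref{lem.dg}(a) applies. If $t_*>0$, then $\tau=h^{-2\gamma}$, and \eqref{measure} gives
\[
\int_0^\tau a\,dt\ge6^{-n}\alpha_0\,(\omega/2)^{p-1}h^{-2\gamma}\ge\omega^ph^{-2\gamma}=h^{-\gamma},
\]
so Lemma \ref{lem.dg}(b) applies. Either way $u\le\mu^+-h/2$ in $P_\rho$, which proves \eqref{onestep}.

\emph{Step 2: iteration.} Put $R_i:=h^{i/s}R$. The hypotheses remain true with $R_i$ in place of $R$, so \eqref{onestep} and $\osc_{P_R}u\le2$ give
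\[
\osc_{P_{R_i}}u\le\max\Big\{2-\frac{ih}2,\ \osc_{P_R}g+2h^\varsigma\Big\}\quad\text{for all }i\ge0.
\]
Take $i=\lceil4/h\rceil$. Then $2-ih/2\le0$ and $\ln(R/R_i)=(i/s)\ln(1/h)\le h^{-2}$. Thus
\[
\osc_{P_r}u\le\osc_{P_R}g+2h^\varsigma\quad\text{whenever }\ln(R/r)\ge h^{-2}.
\]
If $\ln(R/r)\ge h_1^{-2}$, we choose $h=(\ln(R/r))^{-1/2}$. Otherwise the assertion follows from $|u|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.int}]
By \eqref{scaling}, the function $\omega_0^{-1}u(x,t_0+\theta(t-\rho_0^{sp}))$ solves an equation of the form \eqref{eq.b} in $B_{\cR}(x_0)\times(0,\rho_0^{sp})$, with $4^{p-2}\Lambda$ in place of $\Lambda$. Apply Proposition \ref{prop.osc} at the point $(x_0,\rho_0^{sp})$ with $\Omega=\R^n$, $R=\rho_0$ and $g=0$. The density condition is void, so we may take $\alpha_0=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lat}]
We may assume that $t_0=\cR^{sp}$ and, since $|u|\le1$, that $r\le\cR/9$. Put $R:=\sqrt{r\cR}$. Then $\ln(R/r)=\frac12\ln(\cR/r)$ and, by \eqref{cond.omegag},
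\begin{equation}\label{osc.g}
\omega_g(3R)\le c(\delta,c_g)\,(1+\ln(\cR/r))^{-\delta}.
\end{equation}
As $\osc_{Q_R(z_0)}g\le\omega_g(3R)$ and $\delta>\varsigma$, the theorem follows from Proposition \ref{prop.osc}.
\end{proof}

\section{Estimates on the Initial Boundary}\label{sec:4}
At the initial time, one application of Lemma \ref{lem.dg}(a) is enough.

\begin{proof}[Proof of Theorem \ref{thm.ini}]
We show that
\begin{equation}\label{ineq.ini}
\osc_{Q_r^+(x_0)}u\le\osc_{Q_R^+(x_0)}g+c\,(r/R)^{sp/5}\quad\text{for }0<r\le R\le\cR.
\end{equation}
For $r\le\cR/9$, the theorem then follows from \eqref{osc.g} with $R=\sqrt{r\cR}$. For larger $r$ it follows from $|u|\le1$.

Let $\mu:=\sup_{Q_R^+(x_0)}g$. Since $u$ attains the initial datum on the nonempty open set $B_R(x_0)\cap\Omega$, we have $\mu\ge-1$. Put $\rho:=R/7$ and define $h$ by $(h/2)^{p-2}\rho^{sp}=r^{sp}$. We may assume that $h\le h_0$, since otherwise $r/R\ge1/c$ and \eqref{ineq.ini} is trivial. In particular, $r<\rho$. By \eqref{scaling} with $M=2/h$, the function
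\[
v(x,t):=\frac h2\big(u(x_0+\rho x,\,r^{sp}t)-\mu-2\big),\qquad0<t<1,
\]
solves an equation of the form \eqref{eq.b} with the same $\Lambda$.

We have $v\le-h$ wherever $u\le\mu$. This covers the initial datum and the exterior values in $B_2$. Moreover, $v_+\le\frac h2(u-1)_+$. Hence $v_+$ vanishes in $B_{\cR/\rho}\supset B_6$, and the integral in \eqref{ass.v} is at most $(h/2)^{p-1}(\rho/\cR)^{sp}\le h^{p-1}$. Lemma \ref{lem.dg}(a) with $\tau=1$ now gives
\[
u\le\mu+2h^\gamma=\mu+2^{1+\gamma}(7r/R)^{sp/5}\quad\text{in }Q_r^+(x_0).
\]
The same argument for $-u$ completes the proof of \eqref{ineq.ini}.
\end{proof}

\section{Existence of a continuous solution}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
Here $c$ may depend on all the quantities listed in the theorem, but not on $\epsilon$. Let $u_\epsilon$ be given by Lemma \ref{lem.reg}. As $g$ is uniformly continuous on $\overline{\Omega'}\times[0,T]$, we may assume that $\omega_g(r)\to0$ as $r\to0$.

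\emph{Step 1: equicontinuity.} Put $\cR:=\min\{1,\operatorname{dist}(\Omega,\R^n\setminus\Omega')\}$. Since $|u_\epsilon|\le M$ in $\R^n\times(0,T)$, the function $u_\epsilon/M_*$ satisfies the normalization of Proposition \ref{prop.osc} for $M_*=c(n,s,p)\max\{1,M\}$. By \eqref{scaling}, this division changes $\Lambda$, which does not affect $\varsigma$. Taking $R=\sqrt r$, we obtain, for all $z_0\in\overline\Omega\times(0,T]$ and $0<r\le\cR^2$,
\begin{equation}\label{global}
\osc_{Q_r(z_0)\cap\{t>0\}}u_\epsilon\le\varpi(r):=\omega_g(3\sqrt r)+c\,(1+\ln(1/r))^{-\varsigma/2}.
\end{equation}
Any two points of $\Omega\times(0,T)$ with $d(z_1,z_2)<r$ lie in one of these open cylinders. Applying \eqref{global} to Lebesgue points, we see that $u_\epsilon$ has a representative in $C(\overline\Omega\times[0,T])$ with
\begin{equation}\label{modulus}
|u_\epsilon(z_1)-u_\epsilon(z_2)|\le\varpi(r)\quad\text{whenever }d(z_1,z_2)<r\le\cR^2.
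\end{equation}
This representative equals $g$ at $t=0$. It also equals $g$ on $\partial\Omega\times(0,T]$, by \eqref{global} and because $u_\epsilon=g$ on a set of positive measure in every cylinder centred there.

\emph{Step 2: the limit.} By the Arzel\`a--Ascoli theorem, $u_\epsilon\to u$ uniformly on $\overline\Omega\times[0,T]$ along a sequence $\epsilon\to0$. Extend $u$ by $g$. Then $Du_\epsilon\to Du$ a.e., and $\|Du_\epsilon\|$ is bounded. Hence $u-g\in\cV$ and
\begin{equation}\label{flux}
J(Du_\epsilon)\rightharpoonup J(Du)\quad\text{in }L^{p'}(\nu).
\end{equation}
The functions $e_\epsilon:=b_\epsilon(u_\epsilon)$ are bounded by $M+1$. For $\phi\in X$, \eqref{eq.weak} and H\"older's inequality give
\[
\bigg|\int_\Omega(e_\epsilon(t_2)-e_\epsilon(t_1))\phi\,dx\bigg|\le c\,\|Du_\epsilon\|^{p-1}|t_2-t_1|^{1/p}\|\phi\|_X.
\]
As $X$ is dense in $L^2(\Omega)$, a diagonal argument yields a subsequence such that $e_\epsilon(t)\rightharpoonup e(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$. The functions $e_\epsilon-u_\epsilon=\beta_\epsilon(u_\epsilon)$ take values in $[0,1]$. They converge pointwise to $1$ on $\{u>0\}$ and to $0$ on $\{u<0\}$. Therefore $e(t)\in u(t)+\beta(u(t))$ a.e.\ in $\Omega$ for every $t$. Using \eqref{flux} and dominated convergence in $t$, we pass to the limit in \eqref{eq.stefan}. Thus $u$ is a continuous weak solution.

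\emph{Step 3: the modulus.} The limit $u$ inherits \eqref{modulus}. Under the logarithmic assumption on $\omega_g$, we have $\varpi(r)\le c(1+\ln(1/r))^{-\varsigma/2}$ for $r\le\cR^2/9$. Taking $r=2d(z_1,z_2)$ proves \eqref{ineq.exist} when $d(z_1,z_2)\le\cR^2/18$. For the remaining pairs it follows from $|u|\le M$ and the boundedness of $\overline\Omega\times[0,T]$.
\end{proof}

\begin{thebibliography}{BKLU18}
\small

\bibitem[APT]{APT} K. Adimurthi, H. Prasad and V. Tewary, \emph{Local H\"older regularity for nonlocal parabolic $p$-Laplace equations}, arXiv:2205.09695.

\bibitem[AL83]{AL83} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem[ACM22]{ACM22} I. Athanasopoulos, L. Caffarelli and E. Milakis, \emph{The two-phase Stefan problem with anomalous diffusion}, Adv. Math. 406 (2022); arXiv:2111.15600.

\bibitem[BKLU18]{BKLU18} P. Baroni, T. Kuusi, C. Lindfors and J. M. Urbano, \emph{Existence and boundary regularity for degenerate phase transitions}, SIAM J. Math. Anal. 50 (2018), 456--490.

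\bibitem[BKU14]{BKU14} P. Baroni, T. Kuusi and J. M. Urbano, \emph{A quantitative modulus of continuity for the two-phase Stefan problem}, Arch. Ration. Mech. Anal. 214 (2014), 545--573.

\bibitem[CCV11]{CCV11} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem[CE83]{CE83} L. Caffarelli and L. C. Evans, \emph{Continuity of the temperature in the two-phase Stefan problem}, Arch. Ration. Mech. Anal. 81 (1983), 199--220.

\bibitem[CLM07]{CLM07} S. Carl, V. K. Le and D. Motreanu, \emph{Nonsmooth Variational Problems and Their Inequalities}, Springer, New York, 2007.

\bibitem[Coz17]{Coz17} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

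\bibitem[DiB82]{DiB82} E. DiBenedetto, \emph{Continuity of weak solutions to certain singular parabolic equations}, Ann. Mat. Pura Appl. 130 (1982), 131--176.

\bibitem[DPV12]{DPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem[GL]{GL} U. Gianazza and N. Liao, \emph{Continuity of the temperature in a multi-phase transition problem}, arXiv:2109.04435.

\bibitem[KLP25]{KLP25} K. Kim, H.-S. Lee and H. Prasad, \emph{Logarithmic continuity for the nonlocal degenerate two-phase Stefan problem}, arXiv:2504.17383.

\bibitem[Li26]{Li26} Z. Li, \emph{Continuity of solutions to nonlocal nonlinear diffusion equations}, arXiv:2611.11235.

\bibitem[Lia22]{Lia22} N. Liao, \emph{On the logarithmic type boundary modulus of continuity for the Stefan problem}, Adv. Math. 408 (2022); arXiv:2102.10278.

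\bibitem[Lia24]{Lia24} N. Liao, \emph{H\"older regularity for parabolic fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2205.10111.

\bibitem[Lio69]{Lio69} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem[Pra26]{Pra26} H. Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace equations}, arXiv:2609.15694.

\bibitem[SV14]{SV14} O. Savin and E. Valdinoci, \emph{Density estimates for a variational model driven by the Gagliardo norm}, J. Math. Pures Appl. 101 (2014), 1--26.

\bibitem[Sil12]{Sil12} L. Silvestre, \emph{H\"older estimates for advection fractional-diffusion equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012), 843--855.

\end{thebibliography}

\end{document}
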